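\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\sli{\mathcal{P}}
\def\Stab{\mathrm{Stab}}
\def\Db{\mathrm{D}^b}
\def\RG{\mathrm{R}\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Mass growth for arbitrary stability conditions]
{Mass growth and categorical entropy\\ for arbitrary stability conditions}
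\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ikeda proved that the mass growth of an endofunctor is at most its
categorical entropy, with equality on components containing an algebraic
stability condition, and asked whether equality always holds. We answer
this question negatively: there is an autoequivalence of positive entropy
which fixes a stability condition and has zero mass growth for every
stability condition. In contrast, on a smooth projective variety of
dimension $d$ we show that every stability condition computes the entropy,
as the largest of the mass growths of $d+1$ twists by line bundles. If the
Albanese morphism is finite, no twist is needed for numerical stability
conditions with full support. This proves the mass--Hom bound of
Halpern-Leistner and Robotis for all these stability conditions. Without
full support, we show that the bound fails on a surface.
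\end{abstract}

\maketitle

\section{Introduction}
Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} proposed two ways
to measure the iterates of an endofunctor $F$ of a triangulated category
$\D$ with a split-generator $G$. The entropy $h_t(F)$ is the growth rate
of the complexity $\delta_t(G,F^nG)$. The mass growth $h_{\sigma,t}(F)$ is
the growth rate of the mass $m_{\sigma,t}(F^nG)$ for a stability condition
$\sigma$. Ikeda \cite{Ike} showed that $h_{\sigma,t}(F)\le h_t(F)$, and that
\begin{equation}\label{eq:equality}
h_{\sigma,t}(F)=h_t(F)
\end{equation}
if $\sigma$ can be deformed to an algebraic stability condition. He posed
the problem of removing this hypothesis \cite[Section 1.3]{Ike}.

For a smooth projective variety $X$, Yoshida \cite{Yos} recently proved
\eqref{eq:equality} for Fourier--Mukai functors when $\sigma$ has a
\emph{mass--Hom bound}. This means that for every object $A$ there is a
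constant $C_A$ such that $\dim\Hom(A,E)\le C_A\,m_{\sigma,0}(E)$ for all
$E$. Halpern-Leistner and Robotis \cite{HLR} conjectured that every
stability condition on a smooth and proper category has this property. It
is known for the distinguished component containing the stability
conditions constructed by Li, and for its images under autoequivalences
\cite{Li,LLL,Che}. However, stability manifolds can be disconnected
\cite{OY}, and in general their components are not classified. In this
paper we compare mass and complexity without knowing the component of
$\sigma$, and we settle Ikeda's problem.

\subsection{Entropy from an arbitrary stability condition}
For a line bundle $L$, let $\sigma\otimes L$ be the image of $\sigma$ under
the autoequivalence $L\otimes-$. Our first result turns Ikeda's inequality
into an equality, with no hypothesis on $\sigma$.

\begin{thm}[Theorem \ref{thm:comparison}]\label{thm:intro1}
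Let $X$ be a smooth projective variety of dimension $d$, let $G$ be a
split-generator of $\Db(X)$, and let $\sigma$ be any stability condition on
$\Db(X)$. Fix $t\in\R$.
\begin{itemize}
\item[(1)] There is $C>0$ such that, for all $E\in\Db(X)$,
\[
C^{-1}\delta_t(G,E)\le m_{\sigma,t}(G\otimes E)\le C\,\delta_t(G,E).
\]
\item[(2)] For every very ample line bundle $L$ and every endofunctor $F$,
\[
h_t(F)=\max_{0\le i\le d}h_{\sigma\otimes L^i,\,t}(F).
\]
\end{itemize}
\end{thm}

If $\sigma$ has a mass--Hom bound, the $d+1$ terms in (2) coincide and the
formula reduces to Yoshida's theorem. The mass--Hom bound in \cite{LLL} is
derived from algebraic stability conditions on $(\PP^1)^n$. Our proof uses
no algebraic heart. It rests on the triangle inequality for mass and on a
factorization through a thickening of the diagonal.

\subsection{Equality without twisting}
Let $\Stab_N(X)$ be the space of stability conditions which have the
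support property for the whole numerical Grothendieck group $N(X)$.

\begin{thm}[Theorems \ref{thm:criterion} and \ref{thm:albanese}]
\label{thm:intro2}
Let $X$ be a smooth projective variety and $\sigma\in\Stab_N(X)$. Assume
one of the following:
\begin{itemize}
\item[(1)] $\sigma$ and $\sigma\otimes L$ lie in the same connected
component for some ample $L$;
\item[(2)] the Albanese morphism of $X$ is finite.
\end{itemize}
Then $\sigma$ has a mass--Hom bound, and for every endofunctor $F$ and
every $t\in\R$,
\[
h_t(F)=h_{\sigma,t}(F)=\lim_{n\to\infty}\frac1n\log m_{\sigma,t}(F^nG).
\]
\end{thm}

Case (2) covers every component of $\Stab_N(X)$ for abelian varieties and
their smooth subvarieties, in all dimensions. For autoequivalences and
$t=0$, the equality \eqref{eq:equality} in this case was obtained in
\cite{Yos}, by identifying both sides with the logarithm of the spectral
radius on $N(X)$. That identification fails for general endofunctors, such
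as $\mathrm{id}\oplus[1]$.

In Section \ref{sec:applications} we deduce that all these stability
conditions have proper moduli spaces. We also show that the mass--Hom bound
in case (2) needs the full lattice $N(X)$. In particular, the conjecture of
\cite{HLR} is false if arbitrary lattices are allowed.

\subsection{Failure of the equality}
The next theorem answers Ikeda's problem under the standing assumptions of
\cite{Ike}: the Grothendieck group is free of finite rank, and the support
property holds for the whole of it.

\begin{thm}[Proposition \ref{prop:category} and Theorem \ref{thm:counter}]
\label{thm:intro3}
There are a $\C$-linear triangulated category $\D$ with a split-generator
and $K(\D)\cong\Z^2$, and an autoequivalence $F$ of $\D$, with the
following properties.
\begin{itemize}
\item[(1)] $F$ fixes a stability condition which has the support property
for $K(\D)$.
\item[(2)] $h_{\tau,t}(F)=0$ for every stability condition $\tau$ and every
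$t\in\R$.
\item[(3)] $h_0(F)=\log\frac{3+\sqrt5}{2}$, and $h_t(F)=0$ for $t\ne0$.
\end{itemize}
\end{thm}

Thus in general the entropy is not even the supremum of the mass growths,
and it need not be continuous in $t$.

\subsection{Comparison with classical dynamics}
By the theorems of Yomdin \cite{Yom} and Newhouse \cite{New}, the
topological entropy of a $C^\infty$ map of a compact manifold is the
largest volume growth of a submanifold. Ikeda's inequality corresponds to
Yomdin's half of this statement, and Theorem \ref{thm:intro1} supplies
Newhouse's half for projective varieties. Theorem \ref{thm:intro3} shows
that the second half needs some regularity of the category. Our example has
infinite-dimensional Hom spaces, and we do not decide whether
\eqref{eq:equality} can fail on a smooth and proper category.

\subsection*{Notations}
The base field is $\C$. Varieties are connected and of positive dimension.
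Functors between triangulated categories are exact, and tensor products and
pullbacks of complexes are derived. For functions of an object $E$, we
write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with $C$ independent of
$E$, and $\alpha\asymp\beta$ if also $\beta\lesssim\alpha$. For a complex
$V$ of vector spaces, put $P_t(V):=\sum_k\dim H^k(V)\,e^{-kt}$.

\section{Preliminaries}
This section collects the facts on complexity and mass that we use.

\subsection{Complexity and entropy}
The \emph{complexity} $\delta_t(D,E)$ is the infimum of $\sum_ie^{n_it}$
over all ways of writing some $E\oplus E'$ as an iterated extension of
$D[n_1],\dots,D[n_k]$. It is finite exactly when $E$ lies in the thick
subcategory $\langle D\rangle$ generated by $D$. As a function of $E$ it is
subadditive on exact triangles, does not increase on passing to a direct
summand, and satisfies $\delta_t(D,E[1])=e^t\delta_t(D,E)$. For a
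split-generator $G$, the \emph{entropy}
\[
h_t(F):=\lim_{n\to\infty}\frac1n\log\delta_t(G,F^nG)
\]
exists and does not depend on $G$ \cite[Section 2]{DHKK}.

Let $X$ be smooth and projective of dimension $d$. The sum of $d+1$
consecutive powers of a very ample line bundle is a split-generator of
$\Db(X)$ \cite[Theorem 4]{Orl}. By \cite[Section 2.3]{DHKK}, every
split-generator $G$ satisfies
\begin{equation}\label{eq:DHKK}
\delta_t(G,E)\asymp P_t(\RHom(G,E)).
\end{equation}

\subsection{Stability conditions and mass}
Stability conditions $\sigma=(Z,\sli)$ are those of \cite{Br1}. We require
that $Z$ factors through some homomorphism $v\colon K(\D)\to\Lambda$ to a
lattice of finite rank, and that the \emph{support property}
$\|v(E)\|\lesssim|Z(E)|$ holds for semistable $E$. If $E$ has
Harder--Narasimhan factors $A_i$ of phases $\phi_i$, set
\[
m_{\sigma,t}(E):=\sum_i|Z(A_i)|e^{\phi_it},\qquad m_\sigma:=m_{\sigma,0}.
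\]
By the support property and the Cauchy--Schwarz inequality, there is
$c_\sigma>0$ with
\begin{equation}\label{eq:gap}
c_\sigma\le m_\sigma(E)^2\le m_{\sigma,t}(E)\,m_{\sigma,-t}(E)
\qquad(E\ne0).
\end{equation}
The \emph{mass growth} $h_{\sigma,t}(F)$ is the supremum over $E$ of
$\limsup_n\frac1n\log m_{\sigma,t}(F^nE)$.

\begin{prop}[\cite{Ike}, Proposition 3.3 and Theorem 3.5; \cite{Br1},
Proposition 8.1]\label{prop:Ikeda}
\leavevmode
\begin{itemize}
\item[(1)] For an exact triangle $D\to E\to E'\to D[1]$ we have
$m_{\sigma,t}(E)\le m_{\sigma,t}(D)+m_{\sigma,t}(E')$.
\item[(2)] $h_{\sigma,t}(F)=\limsup_n\frac1n\log m_{\sigma,t}(F^nG)\le
h_t(F)$ for a split-generator $G$.
\item[(3)] If $\sigma$ and $\tau$ lie in the same component, then
$m_\sigma\asymp m_\tau$.
\end{itemize}
\end{prop}

To construct stability conditions we use the following fact
\cite[Proposition 4.10]{MS}. A stability function $Z$ on a noetherian
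abelian category has the Harder--Narasimhan property if
$\operatorname{Im}Z$ has discrete image.

\subsection{Rank functions}
We use a weighted form of the rank functions of Chuang and Lazarev
\cite{CL}, together with their idea of assigning a rank to a morphism.

\begin{defi}
A \emph{$t$-rank function} on $\D$ is a function $\rho$ from isomorphism
classes of objects to $[0,\infty)$ which is additive on direct sums, is
subadditive on exact triangles, and satisfies $\rho(E[1])=e^t\rho(E)$. For
a morphism $f\colon A\to B$, set
\[
r_\rho(f):=\rho(B)+\rho(A[1])-\rho(\Cone f).
\]
\end{defi}

The functions $m_{\sigma,t}$ and $P_t(\RHom(A,-))$ on $\Db(X)$ are
examples. The composite of a $t$-rank function with an exact functor is
again one. The definition of complexity gives
\begin{equation}\label{eq:rank}
\rho(E)\le\rho(D)\,\delta_t(D,E)\qquad(E\in\langle D\rangle).
\end{equation}
The function $r_\rho$ is additive on direct sums of morphisms, vanishes on
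zero morphisms, and satisfies $r_\rho(f[1])=e^tr_\rho(f)$.

\begin{lem}\label{lem:factor}
If $f\colon A\to B$ factors through $K$, then
$r_\rho(f)\le(1+e^t)\rho(K)$.
\end{lem}
\begin{proof}
Write $f=vu$ with $u\colon A\to K$. The morphism
$(u,f)\colon A\to K\oplus B$ differs from $(u,0)$ by an automorphism of the
target, so its cone is $\Cone u\oplus B$. Its composite with the projection
to $B$ is $f$. The octahedral axiom gives an exact triangle
$K\to\Cone u\oplus B\to\Cone f\to K[1]$, so
\[
\rho(\Cone u)+\rho(B)\le\rho(K)+\rho(\Cone f).
\]
Now add the inequality $\rho(A[1])\le\rho(\Cone u)+\rho(K[1])$.
\end{proof}

\section{Mass growth on projective varieties}
In this section $X$ is a smooth projective variety of dimension $d$, $G$ is
a split-generator of $\Db(X)$, and $\sigma$ is a stability condition on
$\Db(X)$. Applying \eqref{eq:rank} to $m_{\sigma,t}(-\otimes E)$ gives
\begin{equation}\label{eq:tensor}
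m_{\sigma,t}(D\otimes E)\le\delta_t(G,D)\,m_{\sigma,t}(G\otimes E)
\qquad(D,E\in\Db(X)).
\end{equation}

\subsection{Twisted mass and complexity}
We first find a morphism $f$ of positive rank. Then we show that the tensor
product of $f$ with a linear map out of $\RG(E)$ factors through a complex
of jets of $E$. Fix $t$, and put $\rho:=m_{\sigma,t}$ and $r:=r_\rho$.

\begin{lem}\label{lem:positive}
There are vector bundles $A,B$ on $X$ and a morphism $f\colon A\to B[d]$
with $r(f)>0$.
\end{lem}
\begin{proof}
Choose finite surjective morphisms $\pi\colon X\to\PP^d$ and
$q\colon(\PP^1)^d\to\PP^d$. They are flat, so $\Theta:=\pi^*q_*$ sends
vector bundles to vector bundles and nonzero sheaves to nonzero sheaves.
The skyscraper sheaf $\OO_z$ of a point $z\in(\PP^1)^d$ is an iterated
extension of the $2^d$ external products of $\OO$ and $\OO(-1)[1]$. Hence
$m_{\sigma,-t}(\Theta\OO_z)$ is bounded independently of $z$. By
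\eqref{eq:gap} there is $c>0$ with $\rho(\Theta\OO_z)\ge c$ for all $z$.

Let $T\subset\PP^1$ consist of $N$ distinct points. There are morphisms
\[
\OO(N)\xrightarrow{\ u\ }\OO_T\xrightarrow{\ v\ }\OO(-N)[1],
\]
each with cone $\OO[1]$. Each of these three objects is an iterated
extension of at most $2N+1$ objects taken from $\OO$, $\OO[1]$ and
$\OO(-1)[1]$. Write $u^{\boxtimes d}$ and $(vu)^{\boxtimes d}$ as
composites of morphisms which apply $u$ or $v$ in one factor at a time.
This shows that their cones are iterated extensions of $O(N^{d-1})$ objects
from a fixed finite list. So $\rho\circ\Theta$ is $O(N^{d-1})$ on both
cones.

Put $A:=\Theta\OO(N,\dots,N)$, $B:=\Theta\OO(-N,\dots,-N)$ and
$f:=\Theta((vu)^{\boxtimes d})$. Then
\[
\rho(A)\ge\rho(\Theta\OO_{T^d})-O(N^{d-1})\ge cN^d-O(N^{d-1}).
\]
Therefore $r(f)\ge e^t\rho(A)-\rho(\Cone f)>0$ for large $N$.
\end{proof}

Let $p_1,p_2\colon X\times X\to X$ be the projections, and let $I$ be the
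ideal sheaf of the diagonal.

\begin{lem}\label{lem:jets}
For vector bundles $A,B$ on $X$, there are $N\ge1$ and a very ample line
bundle $M$ such that every morphism $p_1^*A\to(B\boxtimes M)[d]$ in
$\Db(X\times X)$ factors through the quotient map
$p_1^*A\to p_1^*A\otimes\OO/I^N$.
\end{lem}
\begin{proof}
Put $W:=A\otimes B^\vee\otimes\omega_X$, and let
$J:=p_{2*}(p_1^*W\otimes\OO/I^N)$ be its jet bundle. The natural map
$\epsilon\colon H^0(W)\otimes\OO_X\to J$ has fiber
$H^0(W)\to W/\mathfrak m_x^NW$ at $x$. The loci where this fiber is not
injective are closed, decrease with $N$, and have empty intersection. So we
can fix $N$ such that $\epsilon$ is injective with locally free cokernel
$Q$. Choose a very ample $M$ with $H^1(Q^\vee\otimes M)=0$ and $H^i(M)=0$
for $i>0$.

By Grothendieck duality for $p_2$, the map
\[
\Hom(p_1^*A\otimes\OO/I^N,(B\boxtimes M)[d])\to
\Hom(p_1^*A,(B\boxtimes M)[d])
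\]
is identified with $\Hom(J,M)\to\Hom(\RG(W)\otimes\OO_X,M)$. Since $M$ has
no higher cohomology, the target equals $\Hom(H^0(W)\otimes\OO_X,M)$, and
the map is composition with $\epsilon$. It is surjective because
$H^1(Q^\vee\otimes M)=0$.
\end{proof}

\begin{thm}\label{thm:comparison}
We have $\delta_t(G,E)\asymp m_{\sigma,t}(G\otimes E)$. For every
endofunctor $F$ and every very ample line bundle $L$,
\[
h_t(F)=\lim_{n\to\infty}\frac1n\log m_{\sigma,t}(G\otimes F^nG)
=\max_{0\le i\le d}h_{\sigma\otimes L^i,\,t}(F).
\]
\end{thm}
\begin{proof}
The bound $\rho(G\otimes E)\le\rho(G\otimes G)\,\delta_t(G,E)$ is a case of
\eqref{eq:tensor}. For the converse, take $f\colon A\to B[d]$ from Lemma
\ref{lem:positive}, and then $N$ and $M$ from Lemma \ref{lem:jets}.

Let $s\in H^0(M)$ and $E\in\Db(X)$. The functor
$\mathrm{R}p_{1*}(-\otimes p_2^*E)$ sends $f\boxtimes s$ to
\[
f\otimes s_*\colon A\otimes\RG(E)\to B[d]\otimes\RG(M\otimes E).
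\]
Let $\im s_*$ be the graded image of $s_*$ on cohomology. In $\Db(\C)$, the
morphism $s_*$ is the direct sum of the identity of $\im s_*$ and a zero
morphism. Hence
\[
r(f\otimes s_*)=r(f)\,P_t(\im s_*).
\]
We have $I^i/I^{i+1}\cong\Sym^i\Omega_X$. So by Lemma \ref{lem:jets},
$f\otimes s_*$ factors through an iterated extension of the objects
$A\otimes\Sym^i\Omega_X\otimes E$ with $0\le i<N$. Since $r(f)>0$, Lemma
\ref{lem:factor} and \eqref{eq:tensor} give
$P_t(\im s_*)\le C\rho(G\otimes E)$, with $C$ independent of $E$ and $s$.
Put $K_s:=\Cone(s\colon\OO_X\to M)[-1]$. The long exact sequence of
cohomology yields
\begin{equation}\label{eq:step}
P_t(\RG(E))\le C\rho(G\otimes E)+P_t(\RG(K_s\otimes E)).
\end{equation}

Choose $s_0,\dots,s_d\in H^0(M)$ with no common zero. Put
$D_j:=K_{s_0}\otimes\dots\otimes K_{s_{j-1}}$, so that $D_0=\OO_X$ and
$D_{d+1}=0$. Apply \eqref{eq:step} to $s_j$ and $D_j\otimes G^\vee\otimes E$
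for $j=0,\dots,d$ and sum. Using \eqref{eq:tensor} once more, we obtain
\[
P_t(\RHom(G,E))\le C\sum_{j=0}^d\rho(G\otimes D_j\otimes G^\vee\otimes E)
\lesssim\rho(G\otimes E).
\]
With \eqref{eq:DHKK}, this proves the comparison and the first formula for
$h_t(F)$.

For the second formula take $G=\bigoplus_{i=0}^dL^{-i}$. Then
$m_{\sigma,t}(G\otimes E)=\sum_im_{\sigma\otimes L^i,t}(E)$. The upper
growth rate of a finite sum is the largest upper growth rate of a summand,
so Proposition \ref{prop:Ikeda}(2) completes the proof.
\end{proof}

\subsection{A criterion for the equality}
Theorem \ref{thm:comparison} reduces the mass--Hom bound to a condition on
a single autoequivalence. The implication (b)$\Rightarrow$(c) below is due
to Yoshida \cite{Yos}. The new one is (a)$\Rightarrow$(b).

\begin{thm}\label{thm:criterion}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $m_\sigma(L\otimes E)\lesssim m_\sigma(E)$ for some ample line
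bundle $L$;
\item[(b)] $\sigma$ has a mass--Hom bound;
\item[(c)] $m_{\sigma,t}(E)\asymp\delta_t(G,E)$ for each $t\in\R$.
\end{itemize}
They imply $h_t(F)=h_{\sigma,t}(F)=\lim_n\frac1n\log m_{\sigma,t}(F^nG)$
for all $F$ and $t$. They hold if $\sigma$ and $\sigma\otimes L$ lie in the
same component of $\Stab_N(X)$ for some ample $L$.
\end{thm}
\begin{proof}
Assume (a). Some sum $G'$ of nonnegative powers of $L$ is a
split-generator, and Theorem \ref{thm:comparison} gives
$\delta_0(G',E)\lesssim m_\sigma(G'\otimes E)\lesssim m_\sigma(E)$.
Applying \eqref{eq:rank} to $P_0(\RHom(A,-))$ gives (b).

Assume (b), and let $E$ be semistable with phase in $(0,1]$. By Serre
duality, $\Hom(G,E[k])$ vanishes unless
$\phi_\sigma^-(G)-1\le k\le\phi_\sigma^+(G\otimes\omega_X)+d$. Here
$\phi_\sigma^\pm$ denote the extreme Harder--Narasimhan phases. So
\eqref{eq:DHKK} gives $\delta_t(G,E)\lesssim m_{\sigma,t}(E)$ for such $E$.
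Shifts and Harder--Narasimhan filtrations extend this to all $E$. The
reverse bound is \eqref{eq:rank}, so (c) holds.

Condition (c) implies (a), since
$m_\sigma(L\otimes E)\le m_\sigma(L\otimes G)\,\delta_0(G,E)$. It also
implies the formula for $h_t(F)$. In the situation of the last assertion,
Proposition \ref{prop:Ikeda}(3) gives
$m_\sigma(L\otimes E)\lesssim m_{\sigma\otimes L}(L\otimes E)=m_\sigma(E)$.
\end{proof}

\subsection{Varieties with finite Albanese morphism}
Assume now that $\sigma\in\Stab_N(X)$. We verify condition (a) by
interpolating between $E$ and $L\otimes E$ through fractional powers of
$L$. Realizing such powers by isogenies is a known device
\cite{BMS,JP,Li}, and Step 2 below is an analogue of the continuity of
cohomological rank functions in \cite{JP}.

As in \cite{FLZ}, we rely on a theorem of Polishchuk
\cite[Theorem 3.5.1]{Pol}: tensoring with a line bundle in $\Pic^0(X)$
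preserves every $\sli(\phi)$. The next lemma is a variant of his
construction of induced t-structures \cite[Section 2]{Pol}. Recall that the
tensor product makes $N(X)$ a ring.

\begin{lem}\label{lem:descent}
Let $V\ne0$ be a vector bundle such that $V^\vee\otimes V$ is a direct sum
of line bundles in $\Pic^0(X)$. For every $E\in\Db(X)$, the classes of the
Harder--Narasimhan factors of $V\otimes E$ lie in $[V]\cdot N(X)$.
\end{lem}
\begin{proof}
Fix $\phi\in\R$. Let $\mathcal U$ consist of the objects $D$ with
$V\otimes D\in\sli(>\phi)$, and $\mathcal W$ of those with
$V\otimes D\in\sli(\le\phi)$. Both are closed under summands, and
$\mathcal U[1]\subset\mathcal U$. Since $\OO_X$ is a summand of
$V^\vee\otimes V$, we have $\Hom(\mathcal U,\mathcal W)=0$.

Truncate $V\otimes E$ at $\phi$ and tensor with $V^\vee$. This gives an
exact triangle
\[
U\to V^\vee\otimes V\otimes E\to W\to U[1],
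\]
with $U\in\mathcal U$ and $W\in\mathcal W$ by Polishchuk's theorem. As
$\Hom(U,W)=\Hom(U,W[-1])=0$, the idempotent of the middle term with image
$E$ lifts uniquely to an idempotent of $U$. Idempotents split in $\Db(X)$.
So the first arrow has a direct summand $U_0\to E$ with
$U_0\in\mathcal U$, whose cone is a summand of $W$. Thus the truncation of
$V\otimes E$ to $\sli(>\phi)$ is $V\otimes U_0$. The class of a
Harder--Narasimhan factor is the difference of the classes of two such
truncations.
\end{proof}

\begin{prop}\label{prop:gronwall}
Let $a\colon X\to Y$ be a morphism to an abelian variety, let $M$ be very
ample on $Y$, and put $L:=a^*M$. Then
$m_\sigma(L\otimes E)\lesssim m_\sigma(E)$.
\end{prop}
\begin{proof}
Let $g:=\dim Y$, and let $[n]$ denote multiplication by $n\ge1$ on $Y$. For
$0\le k\le n^2$ put $V_{n,k}:=[n]_*M^k$.

\emph{Step 1: the bundles $V_{n,k}$.} Every $P\in\Pic^0(Y)$ has the form
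$[n]^*P'$ with $P'\in\Pic^0(Y)$. Hence $[n]_*P=P'\otimes[n]_*\OO_Y$ is a
sum of $n^{2g}$ line bundles in $\Pic^0(Y)$. The bundle $[n]^*V_{n,k}$ is
the sum of the translates of $M^k$ by the $n$-torsion points. By the
projection formula, $V_{n,k}^\vee\otimes V_{n,k}$ is therefore a sum of
line bundles in $\Pic^0(Y)$. The same is true of $V_{n,0}$ and of
$M^{-1}\otimes V_{n,n^2}$.

Since $[n]^*$ acts on $H^{2j}(Y,\mathbb Q)$ by $n^{2j}$, we have
$\ch V_{n,k}=n^{2g}\exp(kc_1(M)/n^2)$. So in $N(X)\otimes\R$,
\[
[a^*V_{n,k}]=n^{2g}e^{s\ell},\qquad s=k/n^2,
\]
where $\ell:=\log[L]$ is nilpotent.

Fix $E\ne0$. Let $\mu_n\colon[0,1]\to\R$ be the piecewise linear function
interpolating
\[
\mu_n(k/n^2):=n^{-2g}\,m_\sigma(a^*V_{n,k}\otimes E).
\]
By Polishchuk's theorem, $\mu_n(0)=m_\sigma(E)$ and
$\mu_n(1)=m_\sigma(L\otimes E)$.

\emph{Step 2: a Lipschitz limit.} A nonzero section of $M$ gives an
injection $V_{n,k}\to V_{n,k+1}$. Let $Q$ be its cokernel. For $i\ge1$, the
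cohomology of $M^i\otimes V_{n,k}$ is that of the ample line bundle
$[n]^*M^i\otimes M^k$. Thus
\[
P_0(\RHom(M^{-i},Q))=\chi(M)\bigl((in^2+k+1)^g-(in^2+k)^g\bigr).
\]
For $G_Y:=\bigoplus_{i=1}^{g+1}M^{-i}$, we get
$\delta_0(G_Y,Q)=O(n^{2g-2})$ from \eqref{eq:DHKK}, uniformly in $k$.
Applying \eqref{eq:rank} to $m_\sigma(a^*(-)\otimes E)$ gives
\[
\bigl|\mu_n((k+1)/n^2)-\mu_n(k/n^2)\bigr|
\le n^{-2g}m_\sigma(a^*Q\otimes E)\le C_E/n^2,
\]
where $C_E$ depends on $E$ but not on $n$ or $k$. By the Arzel\`a--Ascoli
theorem, a subsequence of $(\mu_n)$ converges uniformly to a Lipschitz
function $\mu$.

\emph{Step 3: a differential inequality.} For a finite tuple
$\mathbf v=(v_i)$ of nonzero elements of $N(X)$, set
\[
\|\mathbf v\|:=\sum_i\|v_i\|,\qquad
\gamma_{\mathbf v}(s):=\sum_i|Z(e^{s\ell}v_i)|.
\]
The function $\gamma_{\mathbf v}$ has Lipschitz constant at most
$C_1\|\mathbf v\|$ on $[0,1]$. By Lemma \ref{lem:descent} and the support
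property for $N(X)$, for each $s=k/n^2$ there is a tuple $\mathbf v$ with
\[
\mu_n(s)=\gamma_{\mathbf v}(s),\qquad\|\mathbf v\|\le C_2\,\mu_n(s).
\]
The constants $C_1$ and $C_2$ do not depend on $E$, $n$ or $k$.

The functions $\mu_n$ are uniformly bounded, so only finitely many tuples
occur. Passing to the limit, we see that $[0,1]$ is covered by finitely
many sets
\[
T_{\mathbf v}:=\{\,s\mid\mu(s)=\gamma_{\mathbf v}(s),\
\|\mathbf v\|\le C_2\,\mu(s)\,\}.
\]
All but countably many $s$ are non-isolated points of some
$T_{\mathbf v}$. If $\mu$ is differentiable at such a point, then
$|\mu'(s)|\le C_1\|\mathbf v\|\le C_1C_2\,\mu(s)$. This holds almost
everywhere and $\mu$ is Lipschitz, so $\mu(1)\le e^{C_1C_2}\mu(0)$.
\end{proof}

\begin{thm}\label{thm:albanese}
If the Albanese morphism of $X$ is finite, then every
$\sigma\in\Stab_N(X)$ satisfies the conditions of Theorem
\ref{thm:criterion}.
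\end{thm}
\begin{proof}
Apply Proposition \ref{prop:gronwall} to the Albanese morphism. The line
bundle $L$ is then ample.
\end{proof}

\section{Positive entropy without mass growth}
In this section we prove Theorem \ref{thm:intro3}. The category resembles
the derived category of a curve with singular points $x_n$, $n\in\Z$, and
$F$ moves $x_n$ to $x_{n+1}$. Each $x_n$ has a regular branch and a
cuspidal branch. Principal divisors on the regular branches generate $x_n$
from $x_0,x_1,x_2$, at exponential cost. Principal divisors on the cuspidal
branches identify the classes of all the $x_n$ in the Grothendieck group,
but we show that they do not lower this cost.

The use of infinitely many variables to obtain infinitely many cusps goes
back to Hochster \cite{Hoc}. Slope stability on sheaves modulo codimension
two was studied as a Bridgeland stability condition in \cite{MP}.

\subsection{Construction of the category}
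Put $\lambda:=(3+\sqrt5)/2$. The polynomial $s^3-4s^2+4s-1$ has roots
$1,\lambda,\lambda^{-1}$. Grade the ring $\C[x_n,y_n\mid n\in\Z]$ by the
free abelian group
\[
\Gamma:=\Z[s^{\pm1}]/(s^3-4s^2+4s-1)\ \oplus\ \Z\varepsilon,\qquad
|x_n|:=s^n,\quad|y_n|:=\varepsilon.
\]
Define homomorphisms $w,w'\colon\Gamma\to\R$ by
\[
w(s^n)=w(\varepsilon)=1,\qquad w'(s^n)=\lambda^n,\quad w'(\varepsilon)=0.
\]
For an irreducible homogeneous polynomial $p$, write $w(p)$ and $w'(p)$ for
their values on $|p|$. Then $w(p)\in\Z_{>0}$ and $w'(p)\ge0$.

Let $\K$ be the field of quotients of homogeneous polynomials of equal
degree. Each irreducible homogeneous $p$, taken up to scalars, defines a
valuation $v_p$ on $\K$, with valuation ring $V_p$. Unique factorization
gives
\begin{equation}\label{eq:product}
\sum_pv_p(f)\,|p|=0\qquad(f\in\K^\times).
\end{equation}
Call $p$ \emph{ordinary} if it is not a variable. Each $V_p$ is a discrete
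valuation ring. An element of valuation one is $p/m$ for ordinary $p$,
where $m$ is a monomial of $p$. For $x_n$ one can take
$x_nx_{n+2}^4/(x_{n+1}^4x_{n+3})$, and for $y_n$ any $y_n/y_j$ with
$j\ne n$.

The field $\K$ is generated by the Laurent monomials of degree zero. For a
variable $z$, let $\kappa_z\subset\K$ be the subfield of functions not
involving $z$. It is purely transcendental over $\C$ of countably infinite
degree. If $u$ is one of the above uniformizers of $V_z$, then
$\K=\kappa_z(u)$ and $V_z=\kappa_z[u]_{(u)}$. For $z=y_n$, consider the
local ring of a cusp
\[
C_n:=\kappa_{y_n}+u^2V_{y_n}=\kappa_{y_n}[u^2,u^3]_{(u^2,u^3)},
\]
which does not depend on $u$. Fix a $\C$-isomorphism
$\kappa_{x_0}\cong\kappa_{y_0}$. Shifting indices, we identify
$\kappa_{x_n}$ with $\kappa_{y_n}$ for all $n$, and we call this field
$\kappa_n$.

Let $\Pi$ be the set consisting of the ordinary $p$ and the $x_n$. For
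$p\in\Pi$, define a one-dimensional noetherian local ring $R_p$, its total
ring of fractions $Q_p$, and a finite $R_p$-module $\OO_p\subset Q_p$ as
follows:
\[
\begin{array}{c|ccc}
 &R_p&Q_p&\OO_p\\ \hline
p\text{ ordinary}&V_p&\K&V_p\\
p=x_n&V_{x_n}\times_{\kappa_n}C_n&\K\times\K&V_{x_n}\times C_n
\end{array}
\]
We embed $\K$ diagonally in $\K\times\K$. An element $f\in\K$ involves only
finitely many variables. Hence $f\OO_p\subset\OO_p$ for almost all $p$,
that is, for all but finitely many.

\begin{defi}
A \emph{sheaf} $E$ consists of a $\K$-vector space $E_\eta$, an
$R_p$-module $E_p$ for each $p\in\Pi$, and $Q_p$-linear isomorphisms
$E_p\otimes_{R_p}Q_p\cong E_\eta\otimes_\K Q_p$. Morphisms are compatible
families of linear maps. The sheaf $E$ is \emph{coherent} of rank $r$ if
\begin{itemize}
\item[(a)] $\dim E_\eta=r$ and every $E_p$ is finitely generated;
\item[(b)] for a basis of $E_\eta$, the map $E_p\to Q_p^r$ is an
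isomorphism onto $\OO_p^r$ for almost all $p$.
\end{itemize}
Let $\A$ be the category of coherent sheaves, and put $\D:=\Db(\A)$.
\end{defi}

Condition (b) does not depend on the basis, by the preceding observation.
Sheaves form an abelian category in which kernels and cokernels are
computed componentwise. For a morphism of coherent sheaves, choose bases in
which its generic part is the sum of an identity and a zero map. Then
almost all its stalks have the same form, so its kernel and cokernel are
coherent. Thus $\A$ is abelian.

The modules $\OO_p$ form an object $\OO$ of rank one. The objects of rank
zero have finite length, and their simple factors are the residue fields
$S_p$, $p\in\Pi$. We write $S_n:=S_{x_n}$.

A \emph{lattice} in $\K^r$ is a coherent sheaf with $E_\eta=\K^r$ and
$E_p\subset Q_p^r$ for all $p$. The sum and the intersection of two
lattices are lattices. After a choice of basis, every $E\in\A$ surjects
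onto a lattice $\bar E$, with kernel $T$ of finite length. Put
$\deg T:=\sum_pw(p)\,\mathrm{length}(T_p)$ for objects of finite length,
and
\[
\deg E:=\deg T+\deg\frac{\bar E}{\bar E\cap\OO^r}
-\deg\frac{\OO^r}{\bar E\cap\OO^r}.
\]
Replacing $\bar E$ by $g\bar E$, with $g\in\mathrm{GL}_r(\K)$, lowers the
signed length at $p$ by
\begin{equation}\label{eq:index}
v_p(\det g)\quad(p\text{ ordinary}),\qquad
v_{x_n}(\det g)+v_{y_n}(\det g)\quad(p=x_n).
\end{equation}
Indeed, this change is the same for all lattices, so at $x_n$ it can be
computed on $(V_{x_n}\times V_{y_n})^r$. Since $w(x_n)=w(y_n)$, formula
\eqref{eq:product} shows that $\deg E$ is independent of the basis.
Choosing compatible bases and using the snake lemma, we see that $\deg$ is
additive on short exact sequences.

The substitution $x_n\mapsto x_{n+1}$, $y_n\mapsto y_{n+1}$ preserves $\K$,
$\Pi$ and $w$, and it permutes the triples $(R_p,Q_p,\OO_p)$. It therefore
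induces a $\C$-linear autoequivalence $F$ of $\A$ and of $\D$. This functor
preserves rank and degree, and
\[
F\OO\cong\OO,\qquad FS_n\cong S_{n+1}.
\]

\begin{prop}\label{prop:category}
\leavevmode
\begin{itemize}
\item[(1)] The object $G:=\OO\oplus S_0\oplus S_1\oplus S_2$ is a
split-generator of $\D$, and $\delta_0(G,S_n)=O(\lambda^n)$ as
$n\to+\infty$.
\item[(2)] The map $(\rk,\deg)\colon K(\D)\to\Z^2$ is an isomorphism.
\item[(3)] The heart $\A$ and $Z:=-\deg+i\rk$ define a stability condition
$\sigma$ which has the support property for $K(\D)$ and is fixed by $F$.
\end{itemize}
\end{prop}
\begin{proof}
Every object of $\A$ lies in the triangulated subcategory generated by
$\OO$ and the $S_p$. For $f\in\K^\times$, consider the objects of finite
length
\[
T^+:=\OO/(\OO\cap f\OO),\qquad T^-:=f\OO/(\OO\cap f\OO).
\]
As $f\OO\cong\OO$, we have $[T^+]=[T^-]$ and
$\delta_0(G,T^+)\le2+\delta_0(G,T^-)$. We apply this to three kinds of $f$.

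For $n\notin\{0,1,2\}$, write $s^n=a_0+a_1s+a_2s^2$ in $\Gamma$ and take
$f=x_nx_0^{-a_0}x_1^{-a_1}x_2^{-a_2}$. This is a unit of every $C_j$. So
$S_n$ is a summand of $T^+$, while $T^-$ is supported on $\{x_0,x_1,x_2\}$
and has length at most $\sum|a_i|$. The $a_i$ satisfy a linear recurrence
in $n$ with simple roots $1,\lambda^{\pm1}$. This shows that
$S_n\in\langle G\rangle$ and proves the estimate in (1).

For ordinary $p$, take $f=p/m$ with $m$ a monomial of $p$. Then $S_p$ is a
summand of $T^+$, and all other simple factors of $T^\pm$ are among the
$S_n$. So $S_p\in\langle G\rangle$, which proves (1). Moreover $[S_p]$ is
an integral combination of the $[S_n]$.

For $f=y_n/y_0$, formula \eqref{eq:index} gives $[S_n]=[S_0]$. Thus $K(\D)$
is generated by $[\OO]$ and $[S_0]$. These map to $(1,0)$ and $(0,1)$,
which proves (2).

In an ascending chain of subobjects $E_i\subset E$, the rank is constant
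from some $i_0$ on. Then $E_i/E_{i_0}$ lies in the largest subobject of
finite length of $E/E_{i_0}$. So $\A$ is noetherian. As $w(p)>0$, the map
$Z$ is a stability function, and it has the Harder--Narasimhan property by
\cite[Proposition 4.10]{MS}. The support property holds because $Z$ is
injective on $K(\D)\otimes\R$. Finally, $F$ preserves $\A$ and $Z$.
\end{proof}

\subsection{Lower bound of the complexity}
We construct a $0$-rank function on $\D$ which grows exponentially on the
$S_n$. Repeat the definition of sheaves with $R_p=\OO_p=V_p$ and $Q_p=\K$
for \emph{all} $p\in\Pi$. Call the resulting objects \emph{regular
sheaves}, and let $\A'$ be the category of coherent ones. Since
$w'(y_n)=0$, formula \eqref{eq:product} shows that the weights $w'(p)$
define an additive degree $\deg'$ on $\A'$. For $E\in\A'$ put
\[
d^+(E):=\sup\{\deg'E_0\mid E_0\subset E\text{ in }\A'\},\qquad
\nu(E):=2d^+(E)-\deg'E\ge0.
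\]
For an exact sequence $0\to I\to E\to J\to0$ in $\A'$ we have
\[
d^+(E)\le d^+(I)+d^+(J),\qquad d^+(I)\le d^+(E),\qquad
\deg'I+d^+(J)\le d^+(E).
\]
As $w'(p)\ge0$, the function $d^+$ is finite on objects of finite length
and vanishes on the sheaf $(V_p)_p$. The first two inequalities then show
that $d^+$ is finite on all of $\A'$. It is additive on direct sums, and
hence so is $\nu$. The three inequalities can be rewritten as
\begin{equation}\label{eq:nu}
\nu(E)\le\nu(I)+\nu(J),\quad\nu(I)\le\nu(E)+\deg'J,\quad
\nu(J)\le\nu(E)-\deg'I.
\end{equation}

\begin{lem}\label{lem:cyclic}
If $H_1\to H_2\to H_3\to H_1$ is a cyclic sequence in $\A'$ which is exact
at all three terms, then $\nu(H_2)\le\nu(H_1)+\nu(H_3)$.
\end{lem}
\begin{proof}
Let $I_j$ be the image of the arrow into $H_j$. We have exact sequences
$0\to I_j\to H_j\to I_{j+1}\to0$, with indices modulo $3$. By
\eqref{eq:nu},
\[
\nu(H_2)\le\nu(I_2)+\nu(I_3)
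\le\bigl(\nu(H_1)-\deg'I_1\bigr)+\bigl(\nu(H_3)+\deg'I_1\bigr).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
There is a $0$-rank function $\rho$ on $\D$ with $\rho(S_n)=2\lambda^n$ for
all $n$.
\end{prop}
\begin{proof}
Regard $R_{x_n}$ as a $V_{x_n}$-algebra via $f\mapsto(f,\bar f)$, where
$\bar f\in\kappa_n\subset C_n$ is the residue of $f$. A uniformizer $\pi$
maps to $(\pi,0)$. Inverting this element turns $R_{x_n}$ into the first
factor $\K$ of $Q_{x_n}$. Hence $E_p\otimes_{V_p}\K\cong E_\eta$ for every
$E\in\A$ and $p\in\Pi$. So
\[
\Psi E:=\bigl(E_\eta^{\oplus2},(E_p^{\oplus2})_p\bigr)
\]
is a regular sheaf, in general not coherent. The functor $\Psi$ is exact.

For each $n$ put $u:=y_n/y_{n+1}$. For $j\ge2$, view $u^j$ as the element
$(0,u^j)$ of $R_{x_n}$. Consider the standard matrix factorization of the
cusp,
\[
\partial_n:=\begin{pmatrix}u^3&-u^4\\u^2&-u^3\end{pmatrix},\qquad
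\partial_n^2=0.
\]
It acts $V_{x_n}$-linearly on $E_{x_n}^{\oplus2}$, and it becomes zero when
$\pi$ is inverted. Thus the $\partial_n$, together with zero maps at $\eta$
and at the ordinary $p$, define a natural endomorphism $\partial$ of $\Psi$
with $\partial^2=0$.

On $C_n^{\oplus2}$, the kernel and the image of $\partial_n$ both equal
$\{(ub,b)\mid b\in u^2V_{y_n}\}$. On $V_{x_n}^{\oplus2}$ and
$\kappa_n^{\oplus2}$, the map $\partial_n$ is zero. So the three
$R_{x_n}$-modules
\begin{equation}\label{eq:homology}
C_n,\ V_{x_n},\ \kappa_n\qquad\text{give the homology}\qquad
0,\ V_{x_n}^{\oplus2},\ \kappa_n^{\oplus2}.
\end{equation}

For a bounded complex $(E^\bullet,d)$ in $\A$, equip
$\bigoplus_i\Psi E^i$ with the differential which is
$\Psi(d)+(-1)^i\partial$ on $\Psi E^i$. Let $H(E^\bullet)$ be its homology,
an ungraded regular sheaf. A short exact sequence of complexes gives a
cyclic exact sequence of three homology sheaves. A bounded acyclic complex
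is an iterated extension of cones of identity maps, so $H$ vanishes on it.
Hence $H$ descends to $\D$ and sends exact triangles to cyclic exact
sequences. In particular $H(E[1])\cong H(E)$.

We claim that $H(E^\bullet)$ is coherent. Every finitely generated
$R_{x_n}$-module has a finite filtration whose factors are among the three
modules in \eqref{eq:homology}, because these are the quotients of
$R_{x_n}$ by its prime ideals. So the stalk of $H(E^\bullet)$ at $x_n$ is
finitely generated over $V_{x_n}$. At ordinary $p$ this is clear. Next,
choose bases in which $E_\eta^\bullet$ is a sum of shifts of $\K$ and of
$\K\xrightarrow{1}\K$. For almost all $p$, the complex $E_p^\bullet$ is the
same sum with $\K$ replaced by $\OO_p$. By \eqref{eq:homology}, each
summand $\OO_p$ contributes $V_p^{\oplus2}\subset\K^{\oplus2}$, and the
other summands contribute zero. This proves the claim.

By Lemma \ref{lem:cyclic}, $\rho:=\nu\circ H$ is a $0$-rank function. The
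sheaf $H(S_n)$ has length two and is supported at $x_n$, so
$\rho(S_n)=2w'(x_n)=2\lambda^n$.
\end{proof}

\subsection{Entropy and mass growth}
For $t\ne0$, the periodicity at the cusps makes the complexity bounded.

\begin{lem}\label{lem:bounded}
For $t\ne0$, the complexity $\delta_t(G,S_n)$ is bounded independently of
$n$.
\end{lem}
\begin{proof}
Let $n\ne0$ and $u:=y_n/y_0$. Consider the lattices
\[
J:=\OO+u\OO,\qquad J':=u^{-3}(\OO\cap u\OO).
\]
They differ from $\OO$ only in the cuspidal factors at $x_n$ and $x_0$. We
have $C_n+uC_n=V_{y_n}$ and $C_n\cap uC_n=u^3V_{y_n}$. So at $x_n$ both $J$
and $J'$ have the factor $V_{y_n}$. At $x_0$ the uniformizer is $u^{-1}$,
and the factors are $uV_{y_0}$ and $u^{-5}V_{y_0}$ respectively. Thus $S_n$
is a summand of $J/\OO$, and there are exact sequences
\[
0\to J'\to\OO^{\oplus2}\to J\to0,\qquad 0\to J'\to J\to T\to0,
\]
where $T$ has length six and is supported at $x_0$. Write
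$\delta:=\delta_t(G,-)$. We obtain
\begin{align*}
\delta(J)&\le2+e^t\delta(J')\le2+e^t\bigl(\delta(J)+6e^{-t}\bigr),\\
\delta(J)&\le\delta(J')+6\le2+e^{-t}\delta(J)+6.
\end{align*}
Since $\delta(J)$ is finite, it follows that
$\delta(J)\le8/(1-e^{-|t|})$. Finally, $\delta(S_n)\le\delta(J)+e^t$.
\end{proof}

\begin{thm}\label{thm:counter}
We have $h_0(F)=\log\lambda$ and $h_t(F)=0$ for $t\ne0$. For every
stability condition $\tau$ on $\D$ and every $t\in\R$, we have
$h_{\tau,t}(F)=0$.
\end{thm}
\begin{proof}
We have $F^nG\cong\OO\oplus S_n\oplus S_{n+1}\oplus S_{n+2}$. Propositions
\ref{prop:lower} and \ref{prop:category}(1), together with
\eqref{eq:rank}, give
\[
2\lambda^n\le\rho(G)\,\delta_0(G,F^nG)=O(\lambda^n).
\]
Hence $h_0(F)=\log\lambda$.

For $t\ne0$, the sequence $\delta_t(G,F^nG)$ is bounded by Lemma
\ref{lem:bounded}. So $m_{\tau,t}(F^nG)$ is bounded by \eqref{eq:rank}. By
\eqref{eq:gap}, this mass is then also bounded above for $t=0$, and it is
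bounded away from zero for every $t$. Hence $h_{\tau,t}(F)=0$. Taking
$\tau=\sigma$, we get $0=h_{\sigma,t}(F)\le h_t(F)\le0$ for $t\ne0$.
\end{proof}

\section{Applications}\label{sec:applications}
\subsection{Moduli spaces and polynomial entropy}
On a smooth complex projective variety, a numerical stability condition
with a mass--Hom bound has the following property: the semistable objects
of a fixed class and phase form an algebraic stack with a proper good
moduli space. This is \cite[Theorem 2.35]{HLR}; see also
\cite[Theorem 8.23]{LLL}. Theorem \ref{thm:albanese} therefore gives the
following.

\begin{prop}
Let $X$ be a smooth projective variety with finite Albanese morphism. For
every $\sigma\in\Stab_N(X)$, the stack of $\sigma$-semistable objects of a
fixed class and phase has a proper good moduli space.
\end{prop}

\begin{rem}
Condition (c) of Theorem \ref{thm:criterion} compares mass and complexity
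up to a constant. So in both cases of Theorem \ref{thm:intro2}, the
polynomial mass growth of \cite{FFO} also equals the polynomial entropy.
\end{rem}

\subsection{A surface without a mass--Hom bound}
Finally we show that the factor $G$ in Theorem \ref{thm:intro1}(1) cannot
be dropped, and that Theorem \ref{thm:albanese} needs the full support
property.

Mumford constructed a ruled surface $X_0$ with a divisor $H_0$ such that
$H_0^2=0$ and $H_0\cdot C>0$ for every curve $C$ \cite[Example 1.5.2]{Laz}.
Choose finite surjective morphisms to $\PP^2$ from $X_0$ and from an
abelian surface $Y$. After moving one of them by a general element of
$\mathrm{PGL}_3$, the fiber product is a smooth surface, by Kleiman's
transversality theorem. Let $X$ be one of its components, and let $H$ be
the pullback of $H_0$. Then $X$ is finite over both $X_0$ and $Y$. So it
has finite Albanese morphism, $H^2=0$, and $H$ is positive on every curve.

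\begin{prop}
There is a stability condition on $\Db(X)$, with respect to a rank two
quotient of $N(X)$, which has central charge
\[
Z=-\ch_2+\rk+\,i\,H\cdot c_1
\]
and has no mass--Hom bound.
\end{prop}
\begin{proof}
We follow the tilting construction of \cite{Br2,AB}, with $H$ in place of
an ample class. For the slope $H\cdot c_1/\rk$ of a nonzero nef class,
torsion-free sheaves have Harder--Narasimhan filtrations, and semistable
ones satisfy $c_1^2\ge2\rk\cdot\ch_2$ \cite[Section 2 and Theorem 5.1]{GKP}.
Let $\mathcal B$ be the tilt of $\mathrm{Coh}(X)$ at slope zero. It
consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such
that $\mathcal H^{-1}(E)$ is torsion-free with all slopes $\le0$, and
$\mathcal H^0(E)$ modulo torsion has all slopes $>0$.

We have $\operatorname{Im}Z\ge0$ on $\mathcal B$. Suppose that
$0\ne E\in\mathcal B$ and $\operatorname{Im}Z(E)=0$. Then $\mathcal H^0(E)$
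has finite length, because $H$ is positive on curves. The sheaf
$\mathcal H^{-1}(E)$ is zero or semistable of slope zero. It has
$c_1^2\le0$ by the Hodge index theorem, and hence $\ch_2\le0$. Thus
$Z(E)\le-1$, and $Z$ is a stability function.

Next we check that $\mathcal B$ is noetherian. Let
$K_1\subset K_2\subset\dots\subset E$ be a chain. After dividing by some
$K_{i_0}$, we may assume that $\operatorname{Im}Z(K_i)=0$ and that
$\mathcal H^0(E)\to\mathcal H^0(E/K_i)$ is an isomorphism for all $i$. The
sheaf $Q:=\mathcal H^{-1}(E)/\mathcal H^{-1}(K_i)$ is independent of $i$
for large $i$, and there are exact sequences
\[
0\to Q\to\mathcal H^{-1}(E/K_i)\to\mathcal H^0(K_i)\to0.
\]
The middle term is torsion-free and the last has finite length, so
$\mathcal H^0(K_i)$ embeds in $Q^{\vee\vee}/Q$. Hence $|Z(K_i)|$ is
bounded. Each strict inclusion raises it by at least one, so the chain
stops.

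Thus $(Z,\mathcal B)$ has the Harder--Narasimhan property. The image
$\Lambda$ of $Z$ is a lattice in $\C$, so the support property for
$\Lambda$ is automatic. For every $n$, the object
$\OO_X(nH)[1]\in\mathcal B$ has $Z=-1$, so it is semistable of mass one.
Choose a divisor $D$ with $H\cdot(2D-K_X)>0$. By Riemann--Roch,
\[
\chi(\OO_X(-D),\OO_X(nH))=\chi(\OO_X(D))+\tfrac n2\,H\cdot(2D-K_X).
\]
This is unbounded in $n$, so there is no mass--Hom bound.
\end{proof}

\end{document}
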